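\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{cond}[thm]{Condition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\operatorname{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Prob}{\mathbb P}
\newcommand{\N}{\mathbb N}
\newcommand{\I}{\mathbf 1}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Nor}{\mathcal N}
\newcommand{\db}{\mathrm{db}}
\newcommand{\slb}{\mathrm{sb}}
\newcommand{\mb}{\mathrm{mb}}
\newcommand{\Beta}{\operatorname{B}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\wto}{\stackrel{d}{\longrightarrow}}
\newcommand{\op}{o_{\Prob}(1)}
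\allowdisplaybreaks

\title{A short proof of asymptotic normality for method of moments estimators of the extremal index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The extremal index of a stationary time series can be estimated by fitting an exponential law to rescaled ranks of block maxima. B\"ucher and Jennessen showed that the estimator based on the logarithmic moment is asymptotically normal, for disjoint and for sliding blocks. We give a short proof of their theorem that uses no empirical process theory. The ranks are handled by monotonicity and the Cauchy--Schwarz inequality, and both asymptotic variances are read off from one covariance formula. The proof needs fewer assumptions, and it covers the madogram and root estimators at the same time.
\end{abstract}

\tableofcontents

\section{Introduction}

High values of a stationary time series tend to arrive in groups. The extremal index $\theta$ quantifies this tendency: under mild conditions, $1/\theta$ is the limiting mean size of a group \citep{Lea83,HHL88}. This note concerns the large-sample theory of estimators for $\theta$ that are computed from the ranks of block maxima.

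Let $X_1,X_2,\dots$ be stationary with continuous distribution function $F$. Put $U_s=F(X_s)$ and $Z_{1:b}=b(1-\max_{s\le b}U_s)$. The series has extremal index $\theta\in(0,1]$ if
\begin{equation}\label{eq:ei}
\lim_{b\to\infty}\Prob(Z_{1:b}\ge x)=e^{-\theta x},\qquad x>0 .
\end{equation}
Once $F$ is replaced by its empirical version, estimating $\theta$ thus amounts to fitting an exponential law. \citet{Nor15} proposed to do so by maximum likelihood, and \citet{BB18} supplied the asymptotic theory. Guided by the CFG-estimator for the Pickands function \citep{CFG97,GS09}, \citet{BJ20}, henceforth BJ, matched other moments instead. Their main result, Theorem~4.1, gives the limit law of the estimator based on the logarithmic moment. Their Theorems~4.2 and~4.3 treat the madogram and root estimators.

The proof in BJ starts from weak convergence of the tail empirical process \citep[Theorem~4.1]{Rob09} and draws on several lemmas of \citet{BB18}. The singularities of the logarithm are removed by a truncation argument, which calls for four extra assumptions, among them convergence in a weighted metric. Disjoint and sliding blocks have separate central limit theorems and separate variance calculations. We are not aware of another proof.

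The proof given here rests on two observations. First, ranking is a monotone operation. With $k$ blocks, the rescaled maxima may therefore be rounded to a geometric grid of mesh $h=o(k^{-1/2})$. If $h$ is only slightly smaller than $k^{-1/2}$, each cell still contains many maxima, and the Cauchy--Schwarz inequality suffices to replace cell frequencies by cell probabilities. This linearizes the estimator using variance bounds alone. Second, the contributions of the maximum and of the ranks can be added level by level, before any integration. Their sum has a one-line covariance function that covers every overlap of two blocks. For the logarithm, the two variances then reduce to a Frullani integral.

Several ingredients are borrowed. The split into an oracle term and a rank term, and the form of the linear approximation, are those of \citet{BB18} and BJ, in the tradition of \citet{CS58}. Using monotonicity in place of uniform estimates goes back to \citet{Bah66} and \citet{Gho71}, and linear bounds for empirical distribution functions are a classical tool for rank statistics \citep{PS68}. The level-wise sum appears, for disjoint blocks, in \citet[Theorem~4.2]{Rob09}; \citet{BB18} sketch how that theorem yields their disjoint blocks result. Integration over the overlap is familiar from \citet{RSF09} and \citet{BS18}, and the central limit step is the blocking method of \citet{Ber27}.

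Section~\ref{sec:def} defines the estimators, Section~\ref{sec:cond} lists the assumptions, and Section~\ref{sec:res} states the results. They are proved in Appendix~\ref{app:main}, with five elementary lemmas collected in Appendix~\ref{app:aux}. Numbered items of BJ refer to the arXiv version.

\section{Definition of estimators}\label{sec:def}

\subsection{Disjoint and sliding block maxima}

Given $X_1,\dots,X_n$ and a block length $b=b_n$, let $k=k_n=n/b$. Blocks start at the points of
\[
T=\{1,1+d,1+2d,\dots\}\cap[1,n-b+1].
\]
The choice $d=b$ gives disjoint blocks ($\db$); in this case $k$ is taken to be an integer, as in BJ. The choice $d=1$ gives sliding blocks ($\slb$). The index $\mb$ stands for either scheme. With $M_t=\max(X_t,\dots,X_{t+b-1})$ and $\hat F_n(x)=(n+1)^{-1}\sum_{s=1}^n\I(X_s\le x)$, set
\[
Z_t=b\{1-F(M_t)\},\qquad \hat Z_t=b\{1-\hat F_n(M_t)\}.
\]

\subsection{Moment equations}

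Let $\xi$ be exponentially distributed with parameter $\theta$. For a score function $f$, put
\[
\varphi(\theta)=\E f(\xi),\qquad \hat S_n=\frac1{|T|}\sum_{t\in T}f(\hat Z_t).
\]
The method of moments estimator is $\varphi^{-1}(\hat S_n)$. The estimators $\hat\theta_{\mb,\rm CFG}$, $\hat\theta_{\mb,\rm MAD}$ and $\hat\theta_{\mb,\mathrm R,p}$ of BJ correspond, in this order, to
\begin{align}
f(x)&=\log x, & \varphi(\theta)&=-\log\theta-\gamma, \tag{CFG}\label{eq:cfg}\\
f(x)&=-e^{-x}, & \varphi(\theta)&=-\theta/(1+\theta), \tag{MAD}\label{eq:mad}\\
f(x)&=x^{1/p}, & \varphi(\theta)&=\theta^{-1/p}\,\Gamma(1+1/p), \tag{ROOT}\label{eq:root}
\end{align}
where $\gamma$ is Euler's constant and $p>0$.

\section{Mathematical preliminaries}\label{sec:cond}

Write $\alpha(\mathcal F_1,\mathcal F_2)$ for the supremum of $|\Prob(A_1\cap A_2)-\Prob(A_1)\Prob(A_2)|$ over $A_i\in\mathcal F_i$. For $c\in(0,1)$, let $\Bc_{i:j}$ be the sigma-field generated by $U_s\I(U_s>1-c)$, $i\le s\le j$, and let $\alpha_c(\ell)=\sup_j\alpha(\Bc_{1:j},\Bc_{j+\ell:\infty})$. The exceedance point process on $E=(0,1]$ is
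\[
N_n^{(x)}(\cdot)=\sum_{s=1}^n\I(s/n\in\cdot\,,\ U_s>1-x/n).
\]

\begin{cond}\label{cond:main}\leavevmode
\begin{enumerate}
\item[(i)] Relation \eqref{eq:ei} holds with $\theta\in(0,1]$. There are laws $\pi_2^{(z)}$, $0<z<1$, on the integer pairs $(i,j)$ with $i\ge j\ge0$ and $i\ge1$ such that, for $x>y>0$, the pair $(N_n^{(x)},N_n^{(y)})$ converges in distribution to the compound Poisson process with rate $\theta x$ and mark distribution $\pi_2^{(y/x)}$.
\item[(ii)] There is $\delta>0$ such that, for each $m>0$ and some constant $C_m$,
\[
\E|N_n^{(x)}(E)-N_n^{(y)}(E)|^{2+\delta}\le C_m(x-y),\qquad 0\le y\le x\le m,\quad n\in\N .
\]
\item[(iii)] For some $c\in(0,1)$ and $\eta>\max\{3,(2+\delta)/\delta\}$, one has $\alpha_c(\ell)=O(\ell^{-\eta})$. Moreover, $k_n\to\infty$ and $k_n=o(b_n^2)$.
\end{enumerate}
\end{cond}

\begin{cond}[Score function]\label{cond:score}
The function $f$ is nondecreasing and twice continuously differentiable on $(0,\infty)$. For some $a\ge0$ and $C>0$,
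\[
|xf'(x)|+|x^2f''(x)|\le C(1+x^a)\quad(x>0),\qquad \limsup_{n\to\infty}\E Z_{1:n}^{a(2+\delta)}<\infty .
\]
\end{cond}

\begin{cond}[Bias]\label{cond:bias}
$\E f(Z_{1:b_n})=\varphi(\theta)+o(k_n^{-1/2})$.
\end{cond}

All three conditions follow from the hypotheses of BJ. Item (i) is the point process convergence that their Condition~3.1(i) is set up to guarantee; see \citet[Theorem~2.5]{Per94} and \citet[p.~278]{Rob09}. Item (ii) is their Condition~3.1(ii), and item (iii) is a weaker form of their Condition~3.1(iii), with $k_n\to\infty$ made explicit. For \eqref{eq:cfg} and \eqref{eq:mad}, Condition~\ref{cond:score} holds automatically with $a=0$. For \eqref{eq:root} it holds with $a=1/p$ under their Condition~3.2(ii). Condition~\ref{cond:bias} is their Condition~3.3. We do not need their Conditions~3.1(iv)--(vi), 3.2(i) and~3.4.

Apart from textbook probability, the proofs use one outside result. If $W_i$ is real and $\mathcal F_i$-measurable and $2<q\le\infty$, then
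\begin{equation}\label{eq:dav}
|\Cov(W_1,W_2)|\le10\,\alpha(\mathcal F_1,\mathcal F_2)^{1-2/q}\,\|W_1\|_q\|W_2\|_q ;
\end{equation}
see \citet{Dav68} or \citet[Lemma~3.11]{DP02}.

\section{Asymptotic results}\label{sec:res}

Let $(\xi_1^{(z)},\xi_2^{(z)})\sim\pi_2^{(z)}$ and
\[
A(z)=\theta\E[\xi_1^{(z)}\xi_2^{(z)}]-\E[\xi_1^{(z)}\I(\xi_2^{(z)}>0)].
\]
Each statement below holds for $\mb\in\{\db,\slb\}$ as $n\to\infty$. The first one contains the main theorem of BJ.

\begin{thm}\label{thm:cfg}
Assume Condition~\ref{cond:main}, and Condition~\ref{cond:bias} for \eqref{eq:cfg}. Then $\sqrt{k_n}(\hat\theta_{\mb,\rm CFG}-\theta)\wto\Nor(0,\sigma^2_{\mb,\rm C})$, with
\begin{align*}
\sigma^2_{\db,\rm C}&=2\theta^3\int_0^1\frac{A(z)}{z(1+z)}\dd z+\{\pi^2/6-2\log2\}\theta^2,\\
\sigma^2_{\slb,\rm C}&=\sigma^2_{\db,\rm C}-\{\pi^2/6-8\log2+4\}\theta^2 .
\end{align*}
\end{thm}

\begin{thm}\label{thm:mad}
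Assume Condition~\ref{cond:main}, and Condition~\ref{cond:bias} for \eqref{eq:mad}. Then $\sqrt{k_n}(\hat\theta_{\mb,\rm MAD}-\theta)\wto\Nor(0,\sigma^2_{\mb,\rm M})$, with
\begin{align*}
\sigma^2_{\db,\rm M}&=4\theta^2(1+\theta)\int_0^1\frac{A(z)}{(1+z)^3}\dd z+\frac{\theta^2(1+\theta)}{2(2+\theta)},\\
\sigma^2_{\slb,\rm M}&=\sigma^2_{\db,\rm M}-\frac{(1+\theta)^2}{\theta(2+\theta)}\Big\{3\theta^2+4\theta-4(1+\theta)(2+\theta)\log\frac{2+2\theta}{2+\theta}\Big\}.
\end{align*}
\end{thm}

\begin{thm}\label{thm:root}
Let $a=1/p$. Assume Condition~\ref{cond:main}, and Conditions~\ref{cond:score} and~\ref{cond:bias} for \eqref{eq:root}. Then $\sqrt{k_n}(\hat\theta_{\mb,\mathrm R,p}-\theta)\wto\Nor(0,\sigma^2_{\mb,p})$, with
\begin{align*}
\sigma^2_{\db,p}&=\frac{4p\theta^3}{\Beta(a,a)}\int_0^1\frac{\theta\E[\xi_1^{(z)}\xi_2^{(z)}]+\E[\xi_1^{(z)}\I(\xi_2^{(z)}=0)]}{(1+z)^{1+2a}}\,z^{a-1}\dd z+\Big\{\frac{2p^3}{\Beta(a,a)}-p^2-2p\Big\}\theta^2,\\
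\sigma^2_{\slb,p}&=\sigma^2_{\db,p}-\Big\{p^2+\frac{2p^3}{\Beta(a,a)}-\frac{4p^2}{\Gamma(a)^2}\int_0^\infty(1-e^{-u})u^{a-2}\Gamma(a,u)\dd u\Big\}\theta^2 .
\end{align*}
Here $\Beta$ is the beta function and $\Gamma(a,u)=\int_u^\infty t^{a-1}e^{-t}\dd t$.
\end{thm}

The three theorems are instances of the following one, in which
\[
\kappa_\db(u)=e^u-1,\qquad \kappa_\slb(u)=2\int_0^1(e^{wu}-1)\dd w .
\]

\begin{thm}\label{thm:gen}
Under Conditions~\ref{cond:main}--\ref{cond:bias}, $\sqrt{k_n}\{\hat S_n-\varphi(\theta)\}\wto\Nor(0,s_\mb^2)$, where
\begin{equation}\label{eq:s2}
s_\mb^2=2\int_0^\infty\!\!\int_0^xf'(x)f'(y)e^{-\theta(x+y)}\big\{\kappa_\mb(\theta y)-\theta y+\theta^2xA(y/x)\big\}\dd y\dd x .
\end{equation}
\end{thm}

\begin{rem}
The variances in Theorem~\ref{thm:cfg} are exactly those of BJ. The other two theorems correct slips in the formulas printed there. In their Theorem~4.2, the difference $\sigma^2_{\db,\rm M}-\sigma^2_{\slb,\rm M}$ lacks the factor $(1+\theta)^4$ from the delta method. In their Theorem~4.3, the factor $z^{a-1}$ multiplies only the second expectation, $4p$ stands in place of $4p^2$, and the arguments in the definition of $\Gamma(a,u)$ are interchanged. The sliding blocks corrections agree with the quantities $v(\theta)$ and $v_p^{\slb}(\theta)$ in their appendix. For independent data and $p=1/2$, Theorem~\ref{thm:root} gives the values $15/16$ and $7/16$ reported in their Example~4.4.
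\end{rem}

\section{Conclusion}

The limit theory of these estimators needs only the monotonicity of ranks, variance bounds, and a central limit theorem for one real-valued triangular array. In particular, the logarithmic score requires no assumption beyond those needed for a bounded score. Like the theorems of BJ, our results concern the estimators based on $\hat Z_t$; the variants based on $-b\log\hat F_n(M_t)$ are not treated.

\appendix

\section{Proofs of Theorems~\ref{thm:cfg}--\ref{thm:gen}}\label{app:main}

Throughout, $n$ is large and $C$ denotes constants that do not depend on $n$ or on levels and indices. For Theorem~\ref{thm:cfg} alone, read $f=\log$ and $a=0$. By Condition~\ref{cond:main}(iii), we can fix $q$ slightly below $\min(3,2+\delta)$ so that
\[
2<q<\min(3,2+\delta),\qquad \lambda:=\eta(1-2/q)>1 .
\]
The variables $V_s=b(1-U_s)$ are uniform on $[0,b]$. For $0\le x\le b$, define
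\begin{align*}
R_t(x)&=\sum_{s=t}^{t+b-1}\I(V_s<x), & R(x)&=\sum_{s=1}^n\I(V_s<x),\\
e_n(x)&=\frac{R(x)-kx}{\sqrt k}, & G(x)&=\frac{b\{1+R(x)\}}{n+1}.
\end{align*}
Then $Z_t\ge x$ if and only if $R_t(x)=0$. Since $F$ is continuous, $\hat Z_t=G(Z_t)$ almost surely, whether or not there are ties. The function $G$ is nondecreasing with values in $[1/(2k),b]$, and $0\le G-R/k\le1/k$. Hence
\begin{equation}\label{eq:G}
|G(x)-x-k^{-1/2}e_n(x)|\le1/k .
\end{equation}
For $x\le cb$, the count $R_t(x)$ is $\Bc_{t:t+b-1}$-measurable. Finally, let $Z=Z_1$ and
\begin{gather*}
S_n=\frac1{|T|}\sum_{t\in T}f(Z_t),\qquad \Lambda(x)=(1+x^a)x^{-1/3},\\
D_t(x)=\I\{R_t(x)=0\}+\theta e^{-\theta x}R_t(x),\qquad Y_t=\int_0^{cb}\{D_t(x)-\E D_t(x)\}f'(x)\dd x .
\end{gather*}

\subsection{Proof of Theorem~\ref{thm:gen}}

By Condition~\ref{cond:bias},
\[
\sqrt k\{\hat S_n-\varphi(\theta)\}=\sqrt k(S_n-\E S_n)+\sqrt k(\hat S_n-S_n)+o(1).
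\]
In the first term, $Z_t$ may be replaced by $Z_t\wedge cb$, by Lemma~\ref{lem:Z}(c) and because $Z_t\le b$. Moreover,
\[
f(Z_t\wedge cb)-\E f(Z_t\wedge cb)=\int_0^{cb}\big[\I\{R_t(x)=0\}-\Prob\{R_t(x)=0\}\big]f'(x)\dd x .
\]
By Proposition~\ref{prop:lin} below, the second term is $\int_0^{cb}f'(x)e_n(x)\theta e^{-\theta x}\dd x+\op$. Here $e_n(x)$ may be replaced by $\sqrt k\,|T|^{-1}\sum_{t\in T}\{R_t(x)-x\}$. For disjoint blocks the two are equal. For sliding blocks, $R(x)$ and $k|T|^{-1}\sum_tR_t(x)$ both have mean $kx$ and both dominate $b^{-1}\sum_tR_t(x)$, whose mean is at least $(k-1)x$. The replacement therefore costs at most $2x/\sqrt k$ in $L^1$, which is negligible after integration. Adding the two terms gives
\[
\sqrt k\{\hat S_n-\varphi(\theta)\}=\frac{\sqrt k}{|T|}\sum_{t\in T}Y_t+\op,
\]
and Proposition~\ref{prop:clt} completes the proof. \qed

\begin{prop}\label{prop:lin}
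Under Conditions~\ref{cond:main} and~\ref{cond:score},
\[
\sqrt k(\hat S_n-S_n)=\int_0^{cb}f'(x)e_n(x)\,\theta e^{-\theta x}\dd x+\op .
\]
\end{prop}

\begin{proof}
The left-hand side is the average of $\psi(Z_t)$ over $t\in T$, where
\[
\psi(x)=\sqrt k\,\{f(G(x))-f(x)\}.
\]
Let $\Omega_L$ be the event that $1/L\le G(x)/x\le L$ for all $x\in[1/k,b]$, and write $\E_L[\,\cdot\,]=\E[\,\cdot\,\I_{\Omega_L}]$. By Lemma~\ref{lem:G}, an error is $\op$ if the $\E_L$-mean of its modulus tends to zero for every fixed $L$. Constants may now depend on $L$.

\emph{Step 1: discarding extreme blocks.} On $\Omega_L$, Condition~\ref{cond:score} gives $|\psi(x)|\le C\sqrt k(1+x^a)$ for $x\ge cb$. For $x<1/k$ we have $G(x)\in[1/(2k),L/k]$, so $|\psi(x)|\le C\sqrt k\{1-\log(kx)\}$. By Lemma~\ref{lem:Z}(c) and (a), these two ranges contribute $o(1)$ and $O(k^{-1/2})$ to $\E_L|\psi(Z_t)|$. Hence blocks with $Z_t\notin[1/k,cb)$ can be dropped.

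\emph{Step 2: rounding.} Since $q<3$, we can choose $\beta$ with $1/2<\beta<q/\{3(q-1)\}$. Put
\[
J=\lceil k^\beta\log(cn)\rceil,\qquad h=J^{-1}\log(cn)\sim k^{-\beta},\qquad x_j=e^{jh}/k .
\]
The cells $\Delta_j=[x_{j-1},x_j)$, $1\le j\le J$, partition $[1/k,cb)$. Let $\hat p_j=|T|^{-1}\sum_t\I(Z_t\in\Delta_j)$ and $p_j=\E\hat p_j$. For $x\in\Delta_j$ we have $f(x_j)-f(x_{j-1})\le Ch(1+x^a)$. As $f$ and $G$ are nondecreasing, it follows that
\[
\psi(x_{j-1})-Ch\sqrt k(1+x^a)\le\psi(x)\le\psi(x_j)+Ch\sqrt k(1+x^a).
\]
Now $h\sqrt k\to0$ and $\E Z^a\le C$. Up to $\op$, the statistic $\sqrt k(\hat S_n-S_n)$ therefore lies between $\sum_j\hat p_j\psi(x_{j-1})$ and $\sum_j\hat p_j\psi(x_j)$. It remains to show that $\sum_j\hat p_j\psi(y_j)$ has the asserted expansion, where either $y_j=x_{j-1}$ for all $j$ or $y_j=x_j$ for all $j$. In both cases Lemma~\ref{lem:Z}(a) gives
\begin{equation}\label{eq:Lam}
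\sum_jp_j\Lambda(y_j)^q\le C\E\Lambda(Z)^q\le C .
\end{equation}

\emph{Step 3: from frequencies to probabilities.} Let $1/k\le x\le cb$ and $u=G(x)/x$. On $\Omega_L$, Taylor's theorem and \eqref{eq:G} yield
\begin{align*}
|\psi(x)|&\le C\sqrt k(1+x^a)|u-1|,\\
|\psi(x)-f'(x)e_n(x)|&\le C\sqrt k(1+x^a)\{(u-1)^2+1/(kx)\}.
\end{align*}
By Lemma~\ref{lem:G}, $\E(u-1)^2\le C/(kx)$. Consequently
\begin{align}
\{\E_L\psi(x)^2\}^{1/2}&\le C\Lambda(x)x^{-1/6},\label{eq:T1}\\
\E_L|\psi(x)-f'(x)e_n(x)|&\le Ck^{-1/2}(1+x^a)/x\le Ck^{-1/6}\Lambda(x)^2.\label{eq:T2}
\end{align}
Lemma~\ref{lem:cov} with $r=b$ shows that $\|\hat p_j-p_j\|_2\le Ck^{-1/2}p_j^{1/q}$. Apply the Cauchy--Schwarz inequality with \eqref{eq:T1} in each cell, and then H\"older's inequality with \eqref{eq:Lam} to the sum. With $q'=q/(q-1)$, we obtain
\begin{align*}
\E_L\sum_j|\hat p_j-p_j|\,|\psi(y_j)|
&\le Ck^{-1/2}\sum_jp_j^{1/q}\Lambda(y_j)\,y_j^{-1/6}\\
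&\le Ck^{-1/3}\Big(\sum_{j\ge0}e^{-jhq'/6}\Big)^{1/q'}\le Ck^{-1/3}h^{-1/q'}.
\end{align*}
This tends to zero because $\beta/q'<1/3$. Together with \eqref{eq:T2} and \eqref{eq:Lam}, it gives
\[
\sum_j\hat p_j\psi(y_j)=\sum_jp_j\Phi_n(y_j)+\op,
\]
where $\Phi_n(x)=f'(x)e_n(x)$ for $x\le cb$ and $\Phi_n(x)=0$ otherwise.

\emph{Step 4: passing to the exponential law.} Let $\zeta_n$ take the value $y_j$ with probability $p_j$, and the value $b$ with the remaining probability. By \eqref{eq:ei}, $\zeta_n\wto\xi$. Realize these variables on an auxiliary space, with expectation $\E'$, so that $\zeta_n\to\xi$ almost surely. With $\omega_n(x,y)=\|\Phi_n(x)-\Phi_n(y)\|_2$, Minkowski's inequality gives
\[
\Big\|\sum_jp_j\Phi_n(y_j)-\int_0^\infty\Phi_n(x)\theta e^{-\theta x}\dd x\Big\|_2\le\E'\omega_n(\zeta_n,\xi).
\]
By Lemma~\ref{lem:R} and the continuity of $f'$, $\omega_n(\zeta_n,\xi)\to0$ almost surely. The same lemma gives $\|\Phi_n(x)\|_2\le C\Lambda(x)^{3/2}\I(x\le cb)$. By \eqref{eq:Lam}, $\omega_n(\zeta_n,\xi)$ is thus bounded in $L^{2q/3}$, and $2q/3>1$. Hence its mean tends to zero.
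\end{proof}

\begin{prop}\label{prop:clt}
Under Conditions~\ref{cond:main} and~\ref{cond:score}, $\sqrt k\,|T|^{-1}\sum_{t\in T}Y_t\wto\Nor(0,s_\mb^2)$.
\end{prop}

\begin{proof}
Let $\rho=\max\{1,a(2+\delta)\}$. By Lemmas~\ref{lem:R}(a) and~\ref{lem:Z}(a),(b),
\[
\|D_t(x)-\E D_t(x)\|_q\le g(x):=C\min(x^{1/q},x^{-\rho/q}),\qquad 0<x\le cb .
\]
Since $\rho/q>a$, we have $\int_0^\infty gf'<\infty$, so $\|Y_t\|_q\le C$. For $v\ge0$, let $\chi_n(v)=\Cov(Y_1,Y_{1+\lfloor vb\rfloor})$ and $w=\max(1-v,0)$. Lemma~\ref{lem:cov} gives $|\chi_n(v)|\le C(1+v)^{-\lambda}$. By Lemma~\ref{lem:D} and dominated convergence, with majorant $g(x)g(y)f'(x)f'(y)$, $\chi_n(v)$ converges to
\[
\chi(v)=2\int_0^\infty\!\!\int_0^xf'(x)f'(y)e^{-\theta(x+y)}\big\{e^{w\theta y}-1-w\theta y+w\theta^2xA(y/x)\big\}\dd y\dd x .
\]
Note that $\chi(v)=0$ for $v\ge1$, that $\chi(0)=s_\db^2$, and that $2\int_0^1\chi(v)\dd v=s_\slb^2$.

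Choose integers $m\to\infty$ with $m^{q-1}=o(k^{q/2-1})$. Cut $\{1,\dots,n-b+1\}$, from the left, into intervals of alternating lengths $mb$ and $2b$. There are $\ell\sim k/m$ complete pairs. For $i\le\ell$, let $B_i$ be the sum of $\sqrt k\,|T|^{-1}Y_t$ over those $t\in T$ that lie in the $i$th long interval. Only $o(|T|)$ indices are left over, and $|T|\sim kb/d$. By Lemma~\ref{lem:cov}, their contribution has variance $o(1)$.

The $B_i$ are measurable with respect to sigma-fields $\Bc_{\cdot:\cdot}$ that are at least $b$ apart. Applying \eqref{eq:dav} with exponent $\infty$ to real and imaginary parts, $\ell-1$ times, shows that the characteristic function of $\sum_iB_i$ differs from the product of those of the $B_i$ by at most $C\ell\alpha_c(b)\le Ckb^{-\eta}\to0$. We may therefore take the $B_i$ to be independent. They are centered, and
\[
\sum_i\E|B_i|^q\le C\ell(m/\sqrt k)^q\to0 .
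\]
By stationarity,
\[
\sum_i\Var B_i=\{1+o(1)\}\,\frac db\sum_{|j|<mb/d}\Big(1-\frac{|j|d}{mb}\Big)\chi_n(|j|d/b).
\]
By dominated convergence, this tends to $\chi(0)$ if $d=b$ and to $2\int_0^1\chi(v)\dd v$ if $d=1$. Lyapunov's theorem, or Chebyshev's inequality if the limit is zero, finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cfg}}

For each of the three scores, Theorem~\ref{thm:gen} and the delta method give asymptotic normality with variance $s_\mb^2/\varphi'(\theta)^2$. Only integrals remain to be evaluated. Substituting $y=zx$ in the last two summands of \eqref{eq:s2}, we get
\begin{equation}\label{eq:split}
s_\mb^2=K_\mb+2\theta\int_0^1\{\theta A(z)-z\}Q(z)\dd z,
\end{equation}
where
\begin{align*}
Q(z)&=\int_0^\infty x^2f'(x)f'(zx)e^{-\theta(1+z)x}\dd x,\\
K_\mb&=2\int_0^\infty\!\!\int_0^xf'(x)f'(y)e^{-\theta(x+y)}\kappa_\mb(\theta y)\dd y\dd x .
\end{align*}
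The split is legitimate since $0\le K_\slb\le K_\db=\Var f(\xi)<\infty$.

For $f=\log$ we have $\varphi'(\theta)^{-2}=\theta^2$ and $Q(z)=1/\{\theta z(1+z)\}$. Thus
\[
s_\mb^2=K_\mb+2\theta\int_0^1\frac{A(z)}{z(1+z)}\dd z-2\log2 .
\]
Substitute $y=zx$ in $K_\mb$ as well, and use Frullani's integral
\[
\int_0^\infty e^{-\theta(1+z)x}(e^{w\theta zx}-1)\frac{\mathrm dx}x=\log\frac{1+z}{1+(1-w)z}.
\]
The right-hand side equals $\log(1+z)$ at $w=1$, and its integral over $w\in[0,1]$ is $1-\log(1+z)/z$. Therefore
\begin{align*}
K_\db&=2\int_0^1\frac{\log(1+z)}z\dd z=\frac{\pi^2}6,\\
K_\slb&=4\int_0^1\Big\{\frac1z-\frac{\log(1+z)}{z^2}\Big\}\dd z=4\Big[\frac{(1+z)\log(1+z)}z\Big]_0^1=8\log2-4 .
\end{align*}
These are the asserted variances. \qed

\subsection{Proof of Theorem~\ref{thm:mad}}

Here $\varphi'(\theta)^{-2}=(1+\theta)^4$ and $Q(z)=2\{(1+\theta)(1+z)\}^{-3}$, while $\int_0^1z(1+z)^{-3}\dd z=1/8$. Integrating over $x$ first gives $K_\mb=2(1+\theta)^{-1}\int_0^\infty e^{-2(1+\theta)y}\kappa_\mb(\theta y)\dd y$, that is,
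\[
K_\db=\frac\theta{(1+\theta)^2(2+\theta)},\qquad K_\slb=\frac4{\theta(1+\theta)}\log\frac{2+2\theta}{2+\theta}-\frac2{(1+\theta)^2}.
\]
Insert these values into \eqref{eq:split}. \qed

\subsection{Proof of Theorem~\ref{thm:root}}

Here $\varphi'(\theta)^2=a^4\Gamma(a)^2\theta^{-2a-2}$ and
\[
\frac{2\theta Q(z)}{\varphi'(\theta)^2}=\frac{4p\theta^2}{\Beta(a,a)}\,\frac{z^{a-1}}{(1+z)^{1+2a}} .
\]
By Lemma~\ref{lem:D}, $\theta\E\xi_1^{(z)}=1$, so that
\[
\theta A(z)-z=\theta\big\{\theta\E[\xi_1^{(z)}\xi_2^{(z)}]+\E[\xi_1^{(z)}\I(\xi_2^{(z)}=0)]\big\}-(1+z).
\]
Since $\int_0^1z^{a-1}(1+z)^{-2a}\dd z=\Beta(a,a)/2$, the last summand contributes $-2p\theta^2$ to the variance. Next, $K_\db=\Var\xi^a$ gives $K_\db/\varphi'(\theta)^2=\{2p^3/\Beta(a,a)-p^2\}\theta^2$. Finally,
\[
K_\slb=4a^2\theta^{-2a}\int_0^\infty u^{a-1}\Gamma(a,u)\Big\{\frac{1-e^{-u}}u-e^{-u}\Big\}\dd u,
\]
and $\int_0^\infty u^{a-1}e^{-u}\Gamma(a,u)\dd u=\Gamma(a)^2/2$. Insert these values into \eqref{eq:split}. \qed

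\section{Auxiliary results}\label{app:aux}

Conditions~\ref{cond:main} and~\ref{cond:score} are in force, and the notation is that of Appendix~\ref{app:main}.

\begin{lem}\label{lem:cov}
Let $1\le d\le r$ be integers and let $T'\subset\{1,1+d,1+2d,\dots\}$ be finite. Suppose that $W_t$ is $\Bc_{t:t+r-1}$-measurable and $\|W_t\|_q\le\nu$ for $t\in T'$. Then
\[
|\Cov(W_s,W_t)|\le C\nu^2(1+|s-t|/r)^{-\lambda},\qquad \Var\sum_{t\in T'}W_t\le C\nu^2|T'|\,r/d .
\]
\end{lem}

\begin{lem}\label{lem:R}
\textup{(a)} For $0<x\le cb$,
\[
\Var R_t(x)\le Cx,\qquad \E e_n(x)^2\le Cx,\qquad \|R_t(x)\|_q\le C(x^{1/q}+x).
\]
\textup{(b)} For fixed $m$ and $x,y\in[0,m]$, $\|e_n(x)-e_n(y)\|_2\le C_m'|x-y|^{1/q}$.
\end{lem}

\begin{lem}\label{lem:Z}
\textup{(a)} $Z$ has a density bounded by $1$, and $\E\Lambda(Z)^q\le C$.

\noindent\textup{(b)} $\Prob(Z\ge x)\le Cx^{-\rho}$ for $0<x\le cb$, where $\rho=\max\{1,a(2+\delta)\}$.

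\noindent\textup{(c)} $\E[(1+Z^a)\I(Z\ge cb)]=o(k^{-1/2})$.
\end{lem}

\begin{lem}\label{lem:G}
For $1/k\le x\le cb$, $\E\{G(x)/x-1\}^2\le C/(kx)$. Moreover, the events $\Omega_L=\{1/L\le G(x)/x\le L\text{ for all }x\in[1/k,b]\}$ satisfy
\[
\lim_{L\to\infty}\liminf_{n\to\infty}\Prob(\Omega_L)=1 .
\]
\end{lem}

\begin{lem}\label{lem:D}
Let $x>y>0$, $v\ge0$, $w=\max(1-v,0)$ and $t=1+\lfloor vb\rfloor$. Then $\Cov\{D_1(x),D_t(y)\}$ and $\Cov\{D_t(x),D_1(y)\}$ both converge to
\[
e^{-\theta(x+y)}\big\{e^{w\theta y}-1-w\theta y+w\theta^2xA(y/x)\big\}.
\]
Furthermore, $\theta\E\xi_1^{(y/x)}=1$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:cov}]
If $|s-t|<2r$, use the Cauchy--Schwarz inequality. Otherwise the two sigma-fields are at least $|s-t|/2$ apart, and \eqref{eq:dav} gives the bound $C\nu^2|s-t|^{-\lambda}$. The variance bound follows by summation, since $\lambda>1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:R}]
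Counts are integers, so Condition~\ref{cond:main}(ii) remains true with exponent $2$ or $q$.

(a) For $0<u\le c$ and $m\in\N$, let $H_m=\sum_{s\le m}\I(U_s>1-u)$. If $mu\le1$, then $H_m=N_m^{(mu)}(E)$, whence $\Var H_m\le\E H_m^q\le Cmu$. If $mu>1$, cut $\{1,\dots,m\}$ into at most $3mu$ intervals of length $r=\lfloor1/u\rfloor$, the last one possibly shorter. By the first case, the count in each interval has $L^q$-norm at most $C$. Minkowski's inequality gives $\|H_m\|_q\le Cmu$, and Lemma~\ref{lem:cov} with $d=r$ gives $\Var H_m\le Cmu$. Now take $u=x/b$ and $m\in\{b,n\}$.

(b) The difference $R(x)-R(y)$ is a sum over $\lceil k\rceil$ intervals of length at most $b$. By Condition~\ref{cond:main}(ii), each summand has $L^q$-norm at most $(C_m|x-y|)^{1/q}$. Apply Lemma~\ref{lem:cov} with $d=r=b$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Z}]
(a) Since $Z=\min_{s\le b}V_s$, we have $\Prob(x\le Z<y)\le b\,\Prob(x\le V_1<y)\le y-x$. The moment bound follows on $\{Z\le1\}$ from $q/3<1$, and on $\{Z>1\}$ from Condition~\ref{cond:score}.

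(b) Chebyshev's inequality and Lemma~\ref{lem:R}(a) give $\Prob\{R_1(x)=0\}\le C/x$. Markov's inequality gives the exponent $a(2+\delta)$.

(c) If $Z\ge cb$, then $U_s\le1-c$ for all $s\le b$. Keep only $m=\lfloor b^{1/4}\rfloor$ of these indices, spaced $\lfloor b/m\rfloor$ apart. As $\eta>3$,
\[
\Prob(Z\ge cb)\le(1-c)^m+m\,\alpha_c(\lfloor b/m\rfloor)=O(b^{-2}).
\]
By the Cauchy--Schwarz inequality, the expectation in (c) is $O(1/b)=o(k^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:G}]
The first claim follows from \eqref{eq:G} and Lemma~\ref{lem:R}(a). Fix $i\ge1$. By Chebyshev's inequality, with probability at least $1-C2^{-i}$ we have $G(x)/x\in[1/2,2]$ at all points $x=2^j/k\le cb$ with $j\ge i$. On this event, monotonicity gives $G(x)/x\in[1/4,4]$ between the first and the last of these points. Below the first point, $1/(2k)\le G\le2^{i+1}/k$. Above the last point, which exceeds $cb/2$, we have $cb/4\le G\le b$. So $\Omega_L$ occurs with $L=\max(2^{i+1},4/c)$.
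\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:D}]
Fix an integer $m>1+v$. Apply Condition~\ref{cond:main}(i) with sample size $mb$ and levels $mx$, $my$, and stretch time by the factor $m$. The limit is a Poisson process of rate $\theta x$ on $(0,m]$ with independent marks $(\xi_1,\xi_2)\sim\pi_2^{(y/x)}$. Both $(R_1(x),R_t(y))$ and $(R_t(x),R_1(y))$ thus converge in law to $(P_1,P_2)$, where $P_i$ is the sum of the marks $\xi_i$ over a unit interval $I_i$ and $|I_1\cap I_2|=w$. Moments up to order two converge as well, by Lemma~\ref{lem:R}(a).

In particular, $\theta x\E\xi_1=x$ and $\theta x\E\xi_2=y$. By \eqref{eq:ei}, points with $\xi_2>0$ occur at rate $\theta y$. Writing $O_i=\I(P_i=0)$, we obtain
\begin{align*}
\Cov(O_1,O_2)&=e^{-\theta(x+y)}(e^{w\theta y}-1), & \Cov(P_1,P_2)&=w\theta x\E[\xi_1\xi_2],\\
\Cov(O_1,P_2)&=-e^{-\theta x}wy, & \Cov(P_1,O_2)&=-e^{-\theta y}w\theta x\E[\xi_1\I(\xi_2>0)].
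\end{align*}
For the second line, note that $O_i$ indicates that a certain region of the marked Poisson process is empty. The part of the other variable coming from outside that region is independent of $O_i$, and the part from inside vanishes when $O_i=1$. The covariance is therefore $-\E O_i$ times the mean of the inside part. Expanding $\Cov(O_1+\theta e^{-\theta x}P_1,\ O_2+\theta e^{-\theta y}P_2)$ gives the stated limit.
\end{proof}

\end{document}
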